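\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\et}{{\text{\rm et}}}
\newcommand{\dR}{{\text{\rm dR}}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sh}{\operatorname{Sh}}

\title{\bf On the size of \'etale motivic cohomology\\ over $p$-adic fields.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the integral \'etale motivic cohomology groups of a smooth
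projective scheme over a $p$-adic field up to a countable direct summand and
at most one copy of the field. This answers a question of Geisser. Two
other questions of his have negative answers.
\end{abstract}

\section{Introduction}
Let $k$ be an extension of $\Q_p$ of finite degree $r$, with ring of integers
$\OO_k$, and let $X$ be a smooth projective $k$-scheme. We study the \'etale
hypercohomology $H^i_\et(X,\Z(n))$ of Bloch's cycle complex. Geisser described
the prime-to-$p$ structure of these groups outside an explicit range of
degrees \cite[Thm.\ 1.2]{geisser}. He asked whether they always contain an
$\OO_k$-module of countable index \cite[Question 4.11]{geisser}. We answer this
in every degree and weight, with no hypothesis on the reduction.

Fix an isomorphism $\bar k\cong\C$ and write $\bar X=X\times_k\bar k$. Let
$J^n_a$ be the abelian variety formed by the Abel--Jacobi classes of
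algebraically trivial cycles of codimension $n$ on $\bar X$. Put
$$\delta^i(n)=\begin{cases}
\operatorname{rank}\CH^{n-1}(\bar X)/\CH^{n-1}_{\rm hom}(\bar X)& i=2n-1,\\
\dim J^n_a & i=2n,\\
0&\text{otherwise.}\end{cases}$$

\begin{theorem}\label{main}
For all $i$ and $n$ there is an isomorphism of abelian groups
$$H^i_\et(X,\Z(n))\cong k^{\epsilon}\oplus \OO_k^{\delta^i(n)}\oplus C,$$
where $\epsilon\in\{0,1\}$ and $C$ is countable. In particular, a subgroup of
countable index admits the structure of an $\OO_k$-module.
\end{theorem}

The rank of the middle summand is thus a geometric invariant. It vanishes in
all but two degrees, although $H^i_\et(X,\Z_p(n))$ always has rank at least
$r\,b_{i-1}(\bar X)$. In the other degrees, nothing is gained modulo divisible
groups by passing from a henselian field of definition to $k$:

\begin{theorem}\label{rigid}
Let $k_0$ be a subfield which is algebraically closed in $k$, and suppose that
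$X=X_0\times_{k_0}k$. If $\delta^i(n)=0$, then base change induces an isomorphism
$$H^i_\et(X_0,\Z(n))/\Div\ \stackrel{\sim}{\longrightarrow}\
H^i_\et(X,\Z(n))/\Div .$$
\end{theorem}

These theorems are integral, $p$-adic counterparts of the rigidity of the
Deligne regulator \cite{beilinson} and of the countability of its image on
indecomposable classes \cite{ms}. As in Suslin's rigidity theorem \cite{sv},
the proof reduces to Jacobians of curves. The rank is computed with the
exponential map of Bloch and Kato \cite{bk}. For other divisibility results on
motivic cohomology over arithmetic fields, see \cite{cts,gkr,hs}.

Geisser also asked which part of $H^i_\et(X,\Q_p/\Z_p(n))$ is accounted for by
torsion in degree $i+1$ \cite[Question 4.10]{geisser}. The following partial
answer is a direct consequence of \cite{bk,nn,dn}. It shows that the answer to
\cite[Question 4.9(1)]{geisser} is negative.

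\begin{proposition}\label{torsion}
If $X$ has good reduction and $i\not=2n-1$, then the corank of
$H^{i+1}_\et(X,\Z(n))\{p\}$ is at least $r\dim_kF^nH^{i-1}_\dR(X/k)$.
\end{proposition}

Finally, let $K$ be a global field and $S$ a finite set of places containing
the infinite places and at least one finite place. Let $B$ be the spectrum of
the ring of $S$-integers. For $Y$ smooth and proper over $B$, Geisser asked
whether
$$\Sh^{i,n}(Y)=\ker\Big(H^i_\et(Y,\Z(n))\to
\bigoplus_{v\in S}H^i_\et(Y_{K_v},\Z(n))\Big)$$
is finite \cite[Question 4.17]{geisser}. This fails for both kinds of global
fields.

\begin{proposition}\label{sha}
\begin{enumerate}
\item If $K$ is a number field with infinitely many units, then
$\Sh^{3,0}(B)$ is infinite for every $S$.
\item Let $K$ be the function field of a smooth projective curve $\bar B$ over
$\F_q$. Let $\mathcal Y\to\bar B$ be a morphism from a smooth projective
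geometrically connected surface which is smooth over $B$, and put
$Y=\mathcal Y|_B$. Suppose that a divisor $z$ on $\mathcal Y$ is orthogonal to
all components of all fibers and has $z^2\not=0$. Then $\Sh^{4,1}(Y)$ contains
$\Q_l/\Z_l$ for every $l\nmid q$.
\end{enumerate}
\end{proposition}

Our results fall short of the central problems discussed in \cite{geisser}. We
prove no new case of Lichtenbaum's finite generation conjectures, and we
determine neither $\epsilon$ nor the countable group $C$.

\medskip

{\bf Notation:} For an abelian group $A$, we write ${}_mA$ for the kernel of
multiplication by $m$, $A\{l\}$ for the $l$-primary torsion, and $\Div A$ for the
largest divisible subgroup. We put $A^\wedge=\lim A/m$ and
$A^{\wedge l}=\lim A/l^j$.

For a semi-abelian variety $G$ over $k$, $V_pG$ is its rational Tate module.
For a de Rham representation $V$ of the Galois group of $k$, we put
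$t(V)=D_\dR(V)/F^0$. The image of $\exp:t(V)\to H^1(k,V)$ is denoted by
$H^1_e(k,V)$, and the subspace of de Rham extensions by $H^1_g(k,V)$.

\section{Local fields}
Throughout this section $A=H^i_\et(X,\Z(n))$. In characteristic $0$, \'etale
motivic cohomology is representable in the category of \'etale motives
\cite[\S 7.1]{cd}. It is therefore homotopy invariant and has transfers. It
commutes with filtered limits of base schemes with affine transition maps, and
agrees rationally with higher Chow groups. There are exact sequences
\begin{equation}\label{coeff}
0\to H^i_\et(X,\Z(n))/m\to H^i_\et(X,\mu_m^{\otimes n})\to
{}_mH^{i+1}_\et(X,\Z(n))\to0 .
\end{equation}
The middle group is finite, so $A/m$ and ${}_mA$ are finite for all $m$. It
follows that $A^\wedge=\prod_lA^{\wedge l}$, and that $A^{\wedge l}$ is a
finitely generated submodule of $H^i_\et(X,\Z_l(n))$. Let $c:A\to A^\wedge$ be
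the canonical map and $\bar A$ its image.

\begin{lemma}\label{group}
The kernel of $c$ is $\Div A$. Suppose that $P\subseteq A^{\wedge p}$ is a
$\Z_p$-submodule of rank $s$ which is contained in $\bar A$ with countable
index. Then $A$ is the direct sum of a $\Q$-vector space, $\Z_p^s$, and a
countable group.
\end{lemma}

\begin{proof}
If $c(x)=0$, the sets $\{y:m!\,y=x\}$ form an inverse system of finite
non-empty sets. An element of the limit defines a homomorphism $\Q\to A$ sending
$1$ to $x$. Hence $\ker c=\Div A$ and $A\cong\Div A\oplus\bar A$. The torsion of
$\Div A$ is countable because each ${}_mA$ is finite.

Let $Q$ be the saturation of $P$ in $A^{\wedge p}$. Take $x\in Q$, with
$p^jx\in P$. Since $A/p^j\cong A^\wedge/p^j$, there is a $y\in\bar A$ with
$p^jy=p^jx$, and then $x-y\in\Tor A^{\wedge p}$. Thus $Q\cap\bar A$ surjects onto
$Q/\Tor\cong\Z_p^s$.

The group $Q\cap\bar A$ contains $P$ with finite index, so it is a
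$\Z_p$-module. Choose a submodule $P'$ of it which maps isomorphically to
$Q/\Tor$. As $Q/\Tor$ is a direct summand of $A^{\wedge p}/\Tor$, there is a
retraction $A^\wedge\to P'$. Hence $P'$ is a direct summand of $\bar A$. It is
commensurable with $P$, so its complement is countable.
\end{proof}

\subsection*{Reduction to curves}
Let $G$ be a semi-abelian variety over $k$. The group $G(k)$ has an open
subgroup isomorphic to $\OO_k^{\dim G}$ with finitely generated quotient. Hence
the subgroup $G(k)_p$ of elements divisible by every integer prime to $p$ is a
finitely generated $\Z_p$-module of rank $r\dim G$. By
\cite[Examples 3.9--3.11]{bk}, the exponential map and the Kummer map $\kappa$
give isomorphisms
\begin{equation}\label{kummer}
t(V_pG)\cong H^1_e(k,V_pG)\cong G(k)_p\otimes\Q .
\end{equation}

\begin{lemma}\label{disc}
Let $\D$ be the closed unit disc over $k$, and $f:\D\to G$ a rigid analytic map.
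Then $f(x)-f(y)\in G(k)_p$ for all $x,y\in\D(k)$.
\end{lemma}

\begin{proof}
Let $m$ be prime to $p$, and pull back the $G[m]$-torsor $m:G\to G$ to $\D$. For
a finite extension $k'$ of $k$, the Tate algebra $k'\langle u\rangle$ is a
principal ideal domain, and each of its units is a constant times an $m$-th
power. By Kummer theory the torsor becomes trivial over a finite extension of
$k$. Since $\D$ is geometrically connected, the torsor comes from $\Spec k$. Its
fibers at $x$ and $y$ are therefore isomorphic, which means that
$f(x)-f(y)\in mG(k)$.
\end{proof}

By a \emph{test curve} we mean a smooth connected affine curve $T$ over $k$ with
a point rational over its field of constants $k'$. Let $J_T$ be the Weil
restriction to $k$ of its generalized Jacobian with reduced modulus. Then
$V_pJ_T=H_1(T_{\bar k},\Q_p)$, and $J_T(k)$ is the degree zero part of the
Suslin homology of $T$ \cite[Thm.\ 3.1]{sv}.

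By homotopy invariance, evaluating a class $\Xi\in H^i_\et(X\times T,\Z(n))$ on
zero-cycles gives a homomorphism $\Xi_*:J_T(k)\to A$. Define
$$P=\sum_{T,\,\Xi}c\big(\Xi_*J_T(k)_p\big)\subseteq\bar A .$$
The groups $J_T(k)_p$ map to zero in $A^{\wedge l}$ for $l\not=p$. Moreover,
every homomorphism between finitely generated $\Z_p$-modules is $\Z_p$-linear.
Hence $P$ is a $\Z_p$-submodule of $A^{\wedge p}$.

Now let $k_0$ be a subfield which is algebraically closed in $k$, with
$X=X_0\times_{k_0}k$, and put $A_0=H^i_\et(X_0,\Z(n))$. The field $k_0$ is
henselian and dense in $k$, so the two fields have the same absolute Galois
group. Consequently
\begin{equation}\label{same}
H^j_\et(X_0,\mu_m^{\otimes n})\cong H^j_\et(X,\mu_m^{\otimes n})
\quad\text{for all } j,m.
\end{equation}

\begin{proposition}\label{generate}
The group $\bar A$ is generated by $P$ and the image of $A_0$.
\end{proposition}

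\begin{proof}
Any $\xi\in A$ is defined over a finitely generated extension of $k_0$. Thus
$\xi=\Xi(t)$ for a smooth connected affine $k_0$-scheme $U$, a class
$\Xi\in H^i_\et(X_0\times U,\Z(n))$, and a point $t\in U(k)$ lying over the
generic point. After shrinking $U$ there is an \'etale map
$\pi:U\to\mathbb A^e$.

By the inverse function theorem, $\pi$ has an analytic section $\sigma$ through
$t$ on a closed polydisc $\D^e$ around $\pi(t)$, of radius in $|k^\times|$.
Choose $x_0\in\D^e(k)$ with coordinates in $k_0$. The point
$t_0=\sigma(x_0)\in U(k)$ is algebraic over $k_0$, hence lies in $U(k_0)$. So
$\Xi(t_0)$ comes from $A_0$, and we are done if $t=t_0$.

Otherwise let $L\subseteq\mathbb A^e_k$ be the line through $x_0$ and $\pi(t)$,
and let $T$ be the connected component of $\pi^{-1}(L)$ containing $t$. This is
a test curve with field of constants $k$. It contains the image under $\sigma$
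of the disc $L\cap\D^e$, and therefore contains $t_0$. Applying Lemma
\ref{disc} to the Albanese map of $T$ gives $[t]-[t_0]\in J_T(k)_p$. Hence
$c(\xi-\Xi(t_0))\in P$.
\end{proof}

\subsection*{The rank}
We use the following theorem of D\'eglise and Nizio\l\ \cite[\S 4]{dn}, which
refines the results of \cite{nn}: the $p$-adic \'etale realization of geometric
motives over $k$ lifts to a triangulated tensor functor with values in the
bounded derived category $D^b_\dR$ of potentially semistable, equivalently de
Rham, representations.

Put $W^j=H^j(\bar X,\Q_p(n))$. By the hard Lefschetz theorem and Deligne's
criterion \cite{deligne}, we can fix an isomorphism
$R\Gamma(\bar X,\Q_p(n))\cong\bigoplus_jW^j[-j]$ in $D^b_\dR$. It induces a
decomposition
\begin{equation}\label{decomp}
H^i_\et(X,\Q_p(n))\cong H^0(k,W^i)\oplus H^1(k,W^{i-1})\oplus H^2(k,W^{i-2}).
\end{equation}

The base point of a test curve $T$ splits off from its motive a reduced part,
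whose homological realization is $V_pJ_T[1]$. A class $\Xi$ thus gives a morphism
$$\varphi:V_pJ_T\to\bigoplus_jW^j[i-1-j]$$
in $D^b_\dR$. Up to sign, the $p$-adic class of $\Xi_*z$ is
$\varphi_*\kappa(z)$. Let $\varphi_0:V_pJ_T\to W^{i-1}$ and
$\varphi_1:V_pJ_T\to W^{i-2}[1]$ be the first two components of $\varphi$. Let
$N\subseteq W^{i-1}$ be the sum of the images of all the maps $\varphi_0$.

\begin{lemma}\label{fixed}
The representation $N$ is a direct summand of $W^{i-1}$. It is isomorphic to
$V_pG$ for a semi-abelian variety $G$ over $k$ of dimension $\delta^i(n)$.
\end{lemma}

\begin{proof}
The map $\varphi_0$ is a K\"unneth component of the cohomology class of $\Xi$.
It is therefore obtained by extension of scalars from a morphism of mixed Hodge
structures
$$H_1(T(\C),\Q)\to H^{i-1}(X(\C),\Q(n)).$$
In particular $N$ comes from a rational Hodge substructure. The polarization of
$W^{i-1}$ given by an ample class and its Lefschetz decomposition is Galois
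equivariant up to twist, and is non-degenerate on every Hodge substructure.
Hence $N$ is a direct summand.

The source above has weights $-1$ and $-2$, and the target is pure of weight
$i-1-2n$. Thus $N=0$ unless $i=2n-1$ or $i=2n$.

Let $i=2n-1$. By strictness, the image of $\varphi_0$ is spanned by the images
of the loops around the punctures of $T(\C)$. These are the cohomology classes
of the residues of $\Xi$, which lie in $\CH^{n-1}(\bar X)_\Q$. Conversely, the
class of a cycle $z$ defined over $k'$ is obtained by taking
$T=\mathbb G_{m,k'}$ and for $\Xi$ the product of $z$ with the coordinate. Hence
$N\cong V_pG$, where $G$ is the torus whose cocharacter group is the lattice of
algebraic classes of codimension $n-1$.

Let $i=2n$. A multiple of $\Xi$ is the restriction of a cycle on the product of
$X$ with the smooth completion of $T$. Conversely, every correspondence from a
smooth projective curve over $\bar k$ is defined over a finite extension of $k$.
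Hence $N=H_1(J^n_a,\Q_p)$. It is a quotient of $V_pJ$, where $J$ is a finite
product of Weil restrictions of Jacobians. The kernel comes from a Hodge
substructure, so it is the Tate module of an abelian subvariety of
$J_{\bar k}$. The kernel is Galois stable, so this subvariety is defined over
$k$. We take $G$ to be the quotient.
\end{proof}

\begin{proposition}\label{rank}
The $\Z_p$-module $P$ has rank $r\,\delta^i(n)$.
\end{proposition}

\begin{proof}
By \eqref{kummer}, $P\otimes\Q$ is the sum of the spaces
$\varphi_*H^1_e(k,V_pJ_T)$. In terms of \eqref{decomp} we have
$\varphi_*x=(0,\varphi_{0*}x,\varphi_{1*}x)$.

The morphism $\varphi_1$ is represented by an extension of de Rham
representations
$$0\to W^{i-2}\to E\to V_pJ_T\to0,$$
and $\varphi_{1*}$ is its connecting homomorphism. The functor $t$ is exact on
de Rham representations, so $H^1_e(k,E)\to H^1_e(k,V_pJ_T)$ is surjective.
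Hence $\varphi_{1*}$ vanishes on $H^1_e(k,V_pJ_T)$.

Exactness of $t$ also shows that the spaces $\varphi_{0*}H^1_e(k,V_pJ_T)$ span
the image of $H^1_e(k,N)$ in $H^1(k,W^{i-1})$. By Lemma \ref{fixed} and
\eqref{kummer}, this image has dimension $r\,\delta^i(n)$.
\end{proof}

\subsection*{The divisible part}

\begin{proposition}\label{silver}
The group $(\Div A)\otimes\Q$ is countable or has the cardinality of the
continuum.
\end{proposition}

\begin{proof}
Choose $k_0$ countable. For a smooth $k_0$-scheme of finite type, the higher
Chow groups are countable and the cohomology with finite coefficients is finite.
Its \'etale motivic cohomology is therefore countable. So there are only
countably many pairs $(U,\Xi)$ as in the proof of Proposition \ref{generate},
and $A$ is the union of the sets $\Xi(U(k))$. In particular $A$ has at most the
cardinality of the continuum.

Fix such a pair and a point $t\in U(k)$. By proper base change, the class of
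$\Xi-\Xi(t)$ with coefficients in $\mu_m^{\otimes n}$ vanishes over a pointed
\'etale neighborhood of $t$ in $U_k$. The $k$-points of that neighborhood cover
a $p$-adic neighborhood of $t$. By \eqref{coeff}, the map $U(k)\to A/m$ is thus
locally constant. Hence $Z=\{t:\Xi(t)\in\Div A\}$ is closed in the Polish space
$U(k)$.

Rational motivic cohomology injects under extension of the base field. Whether
$\Xi(t)=\Xi(t')$ holds in $A\otimes\Q$ therefore depends only on the point of the
countable scheme $U\times_{k_0}U$ underlying $(t,t')$. This defines a Borel
equivalence relation on $Z$. By Silver's theorem \cite{silver}, a Borel
equivalence relation on a Polish space has countably many or continuum many
classes. Taking the union over all pairs $(U,\Xi)$ gives the claim.
\end{proof}

\begin{proof}[Proof (Theorem \ref{main})]
Choose $k_0$ countable, so that $A_0$ is countable. By Proposition
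\ref{generate}, $P$ has countable index in $\bar A$. Lemma \ref{group} and
Proposition \ref{rank} give
$$A\cong D\oplus\Z_p^{r\delta^i(n)}\oplus C,$$
with $C$ countable and $D\cong(\Div A)\otimes\Q$. If $D$ is countable, we absorb
it into $C$. Otherwise $D\cong k$ as a $\Q$-vector space by Proposition
\ref{silver}.
\end{proof}

\begin{proof}[Proof (Theorem \ref{rigid})]
By \eqref{coeff} and \eqref{same}, the map $A_0/m\to A/m$ is injective and the
map ${}_mA_0\to{}_mA$ is a surjection of finite groups. The first assertion of
Lemma \ref{group} applies to $A_0$ as well, so $A_0/\Div\to\bar A$ is injective.
Since $\bar A$ is a direct summand of $A$, the image contains $\Tor\bar A$. By
Proposition \ref{rank}, $P$ is finite, hence contained in the image.
Surjectivity follows from Proposition \ref{generate}.
\end{proof}

\begin{proof}[Proof (Proposition \ref{torsion})]
By \eqref{coeff}, the corank in question is the codimension of the $\Q_p$-span
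of the image of $A$ in $H^i_\et(X,\Q_p(n))$. Motivic classes are morphisms in
$D^b_\dR$, so their middle components in \eqref{decomp} lie in $H^1_g(k,W)$,
where $W=W^{i-1}$. By \cite[Prop.\ 3.8]{bk}, the quotient
$H^1(k,W)/H^1_g(k,W)$ is dual to $H^1_e(k,W^*(1))$.

The representation $W^*(1)$ is crystalline, and its Frobenius has weight
$2n-i-1\not=0$ by \cite{km}. Its exponential map is therefore injective.
Finally, $t(W^*(1))$ is dual to $F^0D_\dR(W)=F^nH^{i-1}_\dR(X/k)$.
\end{proof}

\subsubsection*{Remarks}
\begin{enumerate}
\item For $i\leq n+1$, motivic and \'etale motivic cohomology agree by the
Rost--Voevodsky theorem. In that range Theorems \ref{main} and \ref{rigid} hold
for the higher Chow groups themselves.
\item The $\OO_k$-module structure in Theorem \ref{main} is not canonical. The
submodule $P$ of $A/\Div A$ is canonical.
\end{enumerate}

\subsubsection*{Examples}
\begin{enumerate}
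\item Let $X$ be a geometrically connected curve. Then
$H^3_\et(X,\Z(2))=SK_1(X)$ and $\delta^3(2)=1$. The group
$H^2_\et(X,\Z(n))$ is countable modulo its divisible subgroup for every $n\geq2$.
\item For any $X$, the group $\CH^2(X,1)$ is the sum of a divisible group, a
countable group and $\OO_k^\rho$, where $\rho$ is the Picard number of $\bar X$.
\item Let $X=E^3$ for an elliptic curve $E$ with good reduction. By Proposition
\ref{torsion}, $H^5_\et(X,\Z(3))$ contains $(\Q_p/\Z_p)^r$. It is therefore not
the sum of a finitely generated group and a torsion free group, which answers
\cite[Question 4.9(1)]{geisser}. Here $E$ may be defined over $\Q$. For surfaces
with transcendental coefficients, Asakura and Saito found infinite torsion
already in the Chow group \cite{as}.
\end{enumerate}

\section{Arithmetic schemes}

\begin{proof}[Proof (Proposition \ref{sha})]
1) Let $\bar B=\Spec\OO_K$, and let $l$ be an odd prime not lying below any
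place in $S$. By Artin--Verdier duality \cite[II Thm.\ 3.1]{adt},
$$H^3_\et(\bar B,\Z)\{l\}\cong\Hom(\OO_K^\times,\Q_l/\Z_l),$$
which is infinite. Consider the localization sequence, in which $v$ runs over
the finite places in $S$:
$$\bigoplus_{v}H^3_v(\bar B,\Z)\to H^3_\et(\bar B,\Z)\to H^3_\et(B,\Z).$$
By local class field theory, $H^3_v(\bar B,\Z)$ is the group of continuous
characters of $\OO_v^\times$, and its $l$-part is finite. Hence
$H^3_\et(B,\Z)$ is infinite. Since $H^3(K_v,\Z)=0$ for every place $v$, this
group equals $\Sh^{3,0}(B)$.

2) For $v\in S$, let $\mathcal Y_v$ be the fiber over $v$. The first geometric
cohomology group of $\mathcal Y_v$ has weights at most $1$. A class in
$H^2_\et(\mathcal Y_v,\Q_l(1))$ is therefore determined by its degrees on the
components, so the class $[z]$ vanishes on $\mathcal Y_v$. By proper base change
it also vanishes on $Y_{K_v}$. By the localization sequence it lifts to a class
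$\tilde z\in H^2_c(Y,\Q_l(1))$.

Let $e$ generate $H^1(\F_q,\Q_l)$, and put $y=[z]\cup e\in H^3_\et(Y,\Q_l(1))$.
The product $\tilde z\cup y\in H^5_c(Y,\Q_l(2))\cong\Q_l$ is a non-zero multiple
of $z^2$, so $y\not=0$. The line spanned by $y$ thus maps onto a copy of
$\Q_l/\Z_l$ in $H^3_\et(Y,\Q_l/\Z_l(1))$, and this copy dies over each $K_v$.
Rational motivic cohomology of weight $1$ vanishes above degree $2$, so the
last group is $H^4_\et(Y,\Z(1))\{l\}$.
\end{proof}

\subsubsection*{Example}
The hypothesis of Proposition \ref{sha}(2) holds for a non-constant elliptic
surface with a section $s$ of infinite order. Take for $z$ a multiple of
$[s]-[0]$, corrected by components of fibers. Then $-z^2$ is a positive
multiple of the N\'eron--Tate height of $s$.

\end{document}
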